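\documentclass[10pt,reqno,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\J}[2]{{}^{#1}\mathbb{J}^{#2}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\zt}{\tilde z}
\newcommand{\wt}{\tilde w}

\title{The Weyl star product on vector bundles as a flat Moyal integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

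\begin{abstract}
We give an elementary proof of the star product theorem of Andersson, Moser,
Oancea, Paganini and Schmid for the Weyl quantization of bundle-valued symbols
on pseudo-Riemannian manifolds. It rests on an exact identity: in normal
coordinates, and after a linear change of the momenta, the curved star product
is a flat Moyal integral with an ordinary symbol as its amplitude. The symbol
estimates and the remainder bounds of all orders then follow from one Fourier
transform and Taylor's formula. We use neither the method of stationary phase
nor the pseudodifferential calculus on manifolds. The explicit expansion to
third order is also recovered, by a short calculation in radial frames.
\end{abstract}

\paragraph*{Keywords:} Weyl quantization, star product, Moyal product,
geodesic triangles, holonomy.
\paragraph*{MSC 2020:} Primary: 58J40; Secondary: 35S05, 53D55, 81Q20.

\section{Introduction}

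A quantization turns functions on phase space into operators, and its usefulness
depends on how well the composition of operators can be described by those
functions. For the quantization proposed by Weyl \cite{Wey27}, such a
description was found by Groenewold \cite{Gro46} and Moyal \cite{Moy49}. On
$\mathbb{R}^d$, the composition of the operators with symbols $a$ and $b$ has
the symbol
\begin{equation}\label{eq:moyal}
 (a\star b)(z,p)=(\pi h)^{-2d}\int e^{\frac{2i}{h}(p_2\cdot u_1-p_1\cdot u_2)}
 a(z+u_1,p+p_1)\,b(z+u_2,p+p_2)\,du_1du_2\,dp_1dp_2 .
\end{equation}
The phase is bilinear, which makes the expansion of this integral in the
semiclassical parameter $h$ easy to justify.

On a manifold with a connection, straight segments are replaced by geodesics.
Symbol calculi of this kind were constructed by Widom \cite{Wid80}, Safarov
\cite{Saf97}, Pflaum \cite{Pfl98} and Sharafutdinov \cite{Sha05}, among others;
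see McKeag-Safarov \cite{MS11} for a survey and Levy \cite{Lev08} for manifolds
with linearization. Fulling \cite{Ful96} studied the effect of inserting a power
of the Van Vleck-Morette determinant into the Weyl quantization. Integral
formulas for the product in terms of geodesic triangles were obtained by
Karasev-Osborn \cite{KO05}, who allow a magnetic field, and by
Derezi\'nski-Latosi\'nski-Siemssen \cite{DLS20}. The latter formula was extended
to vector bundles by Andersson-Moser-Oancea-Paganini-Schmid
\cite[Thm.~3.1]{AMOPS25}. The aim of this article is to simplify the proof of
their theorem.

The curved formula differs from \eqref{eq:moyal} by a geometric factor, by
three holonomies, and by an oscillating factor
$\mathbb{E}=\exp(\frac{2i}{h}p\cdot(w+u_1-u_2))$, where $w$ is a nonlinear
function of $u_1,u_2$. The proof in \cite{AMOPS25}, which follows
\cite[Thm.~3.9]{DLS20}, takes from the general calculus on manifolds that the
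composition is pseudodifferential and has a Weyl symbol of the expected order.
It then computes this symbol from the kernel and expands it by stationary phase
\cite[Prop.~1.2.4]{Dui96}, with $\mathbb{E}$ placed in the amplitude. This last
step is delicate, since each derivative of $\mathbb{E}$ costs a factor $|p|/h$.

Our observation is that $\mathbb{E}$ can be removed exactly. If the triangle is
parametrized by the normal coordinates of its vertices, then $w$ is linear, and
a linear change of the two momenta restores the phase of \eqref{eq:moyal}. The
existence of the product symbol, its order, its independence of cut-offs and all
remainder estimates then come from a single lemma on flat integrals
(Lemma~\ref{lem:flat}). The coefficients need no computation either: they are
identified by testing on symbols polynomial in the momenta, for which the same
lemma is exact.

The individual devices are classical. The change of momenta is an instance of
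the Kuranishi trick \cite[Sec.~2.1]{Hor71}, which is used in normal coordinates
in \cite{Pfl98}. The Fourier argument in Lemma~\ref{lem:flat} is the traditional
one for flat composition theorems, going back to Kohn-Nirenberg \cite{KN65}.
Testing on polynomial symbols is familiar from deformation quantization, see
e.g.\ \cite{BNW98}. The composition of kernels that produces the geometric factor
is the same as in \cite{DLS20,AMOPS25}. Our contribution is to combine these into
the identity \eqref{eq:key}, which replaces the analytic machinery. No result of
the papers above is assumed.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains the notation, the parametrization of small
triangles and the flat lemma. In Section~\ref{sec:weyl}, we recall the
quantization and prove the star product theorem, Theorem~\ref{thm:star}. We then
deduce the third-order expansion of \cite[Prop.~3.3]{AMOPS25}. The Taylor
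coefficients required for this application, which play no role in the theorem,
are computed in Appendix~\ref{app}.

\section{Geometric and analytic preliminaries}\label{sec:prelim}

This section fixes our conventions and provides the two ingredients of the
proof, one geometric and one analytic.

\subsection{Manifolds and vector bundles}

Let $(M,g)$ be a smooth pseudo-Riemannian manifold of dimension $d$, and let
$E,F,G$ be complex vector bundles over $M$ with connections. We write
$x+v:=\exp_x(v)$ and $y-x:=\exp_x^{-1}(y)$. In any of the bundles, $\J{y}{x}$
denotes parallel transport from $x$ to a nearby point $y$ along the short
geodesic. The measure $d\mu_M$ on $M$ and the measures $du$, $dp$ on tangent and
cotangent spaces are those induced by $g$. Estimates refer to local frames,
orthonormal in the case of $TM$, so that $du$ and $dp$ become Lebesgue measure.

We fix a symmetric open neighborhood $\mathcal{N}$ of the diagonal in
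$M\times M$ that is parametrized diffeomorphically by the midpoint coordinates
$(x,y)=(z-\frac u2,z+\frac u2)$. The Van Vleck-Morette determinant $\Delta>0$ on
$\mathcal{N}$ is the normalized determinant of the mixed Hessian of the world
function $\sigma$. It is symmetric, and since
$\operatorname{grad}_x\sigma=-(y-x)$, it is the Jacobian of normal coordinates:
\begin{equation}\label{eq:vv}
 dv=\Delta(x,y)\,d\mu_M(y),\qquad v=y-x .
\end{equation}

\subsection{Geodesic triangles}

For $z\in M$ and small $s=(s_1,s_2)\in T_zM\times T_zM$, consider the triangle
with vertices
\begin{equation}\label{eq:vertices}
 x=z-w,\qquad y=z+w,\qquad \zt=z+\wt,\qquad\text{where}\quad
 w:=s_2-s_1,\quad \wt:=s_1+s_2 .
\end{equation}
The side $xy$ has midpoint $z$. Let $z_1=z+v_1$ and $z_2=z+v_2$ be the midpoints
of the sides $x\zt$ and $y\zt$, and define $u=(u_1,u_2)\in T_zM\times T_zM$ by
\begin{equation}\label{eq:vectors}
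 x=z_1-\J{z_1}{z}u_2,\qquad \zt=z_1+\J{z_1}{z}u_2,\qquad
 y=z_2-\J{z_2}{z}u_1,\qquad \zt=z_2+\J{z_2}{z}u_1 .
\end{equation}
All these quantities are smooth functions of $(z,s)$.

\begin{lemma}\label{lem:triangle}
On an open neighborhood $\mathcal{U}$ of the zero section of $TM\oplus TM$,
there are smooth invertible $Q_i(z,s)\in\operatorname{End}(T_zM)$ with
$Q_i(z,0)=1$ and
\begin{equation}\label{eq:Q}
 s_1=Q_1u_1,\qquad s_2=Q_2u_2 .
\end{equation}
Moreover, $(z,s)\mapsto(z,u)$ and $(z,s)\mapsto(x,\zt,y)$ are diffeomorphisms of
$\mathcal{U}$ onto open sets.
\end{lemma}

\begin{proof}
In normal coordinates at $z$, the side $t\mapsto z_1+t\,\J{z_1}{z}u_2$,
$t\in[-1,1]$, runs from $-w$ to $\wt$. Hence $s_2=\frac12(\wt+w)$ is its mean
velocity. The velocity is obtained by transporting $u_2$ from $z$ to $z_1$ and
then along the side. Thus $s_2=Q_2u_2$, where $Q_2$ is the mean of the coordinate
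matrices of these transports, and $Q_2=1$ at $s=0$. The side $y\zt$ gives $Q_1$
in the same way. In particular, $\partial u/\partial s=1$ at $s=0$. Both maps in
the statement therefore embed the zero section and have invertible differential
along it, so they are diffeomorphisms near it.
\end{proof}

We take $\mathcal{U}$ so small that all sides lie in $\mathcal{N}$. By the
lemma, \eqref{eq:vectors} determines $v_1,v_2,w,\wt$ as smooth functions of
$(z,u)$, and
\begin{equation}\label{eq:quadratic}
 w+u_1-u_2=\mathcal{O}(|u|^2).
\end{equation}
A \emph{triangle cut-off} is a smooth function $\kappa$ that equals $1$ near the
zero section and is supported in $\mathcal{U}$, with compact support over each
compact subset of $M$.

\subsection{Symbol classes and the flat Moyal integral}

Let $0<h\le h_0\le1$ and $\langle p\rangle:=(1+|p|^2)^{1/2}$. The class
$\cS^k_h(M;E,F)$ consists of the families $a=(a_h)$ of smooth maps
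$a_h(z,p)\colon E_z\to F_z$ on $T^*M$ such that
$|\partial_z^\alpha\partial_p^\beta a_h|\le C_{\alpha\beta}\langle
p\rangle^{k-|\beta|}$, uniformly in $h$ and locally uniformly in $z$. For fixed
$h$, these estimates define the Fr\'echet space $\cS^k$. We usually omit the
subscript $h$ on symbols. A symbol is \emph{smoothing} if it belongs to
$h^\infty\cS_h^{-\infty}:=\bigcap_Nh^N\cS_h^{-N}$. A family of operators is
\emph{smoothing}, or belongs to $h^\infty\Psi_h^{-\infty}$, if its kernels are
smooth and all their derivatives are locally uniformly $\mathcal{O}(h^N)$ for
every $N$. It is \emph{properly supported} if its kernels are supported in one
closed set whose two projections to $M$ are proper.

An \emph{amplitude of order $(k_1,k_2)$} is a smooth matrix-valued function
$f(z,s,q)$, with $s=(s_1,s_2)$ and $q=(q_1,q_2)$ in $\mathbb{R}^{2d}$, that
locally uniformly in $z$ has compact support in $s$ and satisfies
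\begin{equation}\label{eq:amp}
 |\partial_{z,s}^\alpha\partial_{q_1}^{\beta_1}\partial_{q_2}^{\beta_2}f|\le
 C_{\alpha\beta_1\beta_2}\langle q_1\rangle^{k_1-|\beta_1|}
 \langle q_2\rangle^{k_2-|\beta_2|}.
\end{equation}
It may depend on $h$, provided that the supports and constants are uniform. Its
\emph{flat Moyal integral} is
\begin{equation}\label{eq:M}
 \cM_t[f](z,p):=(\pi t)^{-2d}\iint
 e^{\frac{2i}{t}[(q_2-p)\cdot s_1-(q_1-p)\cdot s_2]}f(z,s,q)\,ds\,dq,
 \qquad 0<t\le1,
\end{equation}
where the integration in $s$ is performed first. We put
$L:=\frac i2(\partial_{s_1}\cdot\partial_{q_2}-\partial_{s_2}\cdot\partial_{q_1})$
and $f|_0:=f(z,0,p,p)$.

\begin{lemma}\label{lem:flat}
For an amplitude $f$ of order $(k_1,k_2)$ and every $N\ge0$,
\begin{equation}\label{eq:flat}
 \cM_h[f]-\sum_{j<N}\frac{h^j}{j!}L^jf\big|_0\in h^N\cS_h^{k_1+k_2-N}.
\end{equation}
For a given support, each seminorm is bounded by finitely many of the constants
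in \eqref{eq:amp}. If $f$ is polynomial in $q$, the difference vanishes for
large $N$.
\end{lemma}

\begin{proof}
Let $\hat f(z,\xi,q):=\int e^{-is\cdot\xi}f\,ds$. A linear substitution in
\eqref{eq:M} gives
\begin{equation}\label{eq:fourier}
 \cM_t[f](z,p)=(2\pi)^{-2d}\int
 \hat f\big(z,\xi,\,p+\tfrac t2\xi_2,\,p-\tfrac t2\xi_1\big)\,d\xi .
\end{equation}
For every $m$ we have $|\hat f|\le C_m\langle\xi\rangle^{-m}\langle
q_1\rangle^{k_1}\langle q_2\rangle^{k_2}$. By Peetre's inequality $\langle
p+\zeta\rangle^k\le2^{|k|}\langle p\rangle^k\langle\zeta\rangle^{|k|}$, the
integral \eqref{eq:fourier} converges absolutely and is $\mathcal{O}(\langle
p\rangle^{k_1+k_2})$, uniformly for $0\le t\le1$. Under the integral,
$\partial_z$ acts on $f$ as $\partial_z$, while $\partial_p$ acts as
$\partial_{q_1}+\partial_{q_2}$ and $\partial_t$ acts as $L$. Hence $\cM_t[f]$ is
bounded in $\cS^{k_1+k_2}$. Since $\cM_0[f]=f|_0$ by Fourier inversion, Taylor's
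formula in $t$ shows that, for $N\ge1$, the difference in \eqref{eq:flat} equals
\[
 \frac{h^N}{(N-1)!}\int_0^1(1-\tau)^{N-1}\cM_{\tau h}[L^Nf]\,d\tau .
\]
Now $L^Nf$ is a sum of amplitudes of orders $(k_1-n,k_2-N+n)$, $0\le n\le N$, and
it vanishes for large $N$ if $f$ is polynomial in $q$.
\end{proof}

\section{Weyl quantization and the star product}\label{sec:weyl}

In this section, we define the quantization, prove the star product theorem and
evaluate the first terms of the expansion.

\subsection{The quantization map}

Fix $\gamma\in\mathbb{R}$. A \emph{cut-off} is a smooth function $\chi$ supported
in $\mathcal{N}$ and equal to $1$ near the diagonal.

\begin{definition}[Weyl quantization]
For $a\in h^{-l}\cS_h^k(M;E,F)$, let $\Op_\chi(a)$ be the family of operators
whose kernel at $(x,y)=(z-\frac u2,z+\frac u2)$ is
\begin{equation}\label{eq:kernel}
 \chi(x,y)\,\Delta(x,y)^{1-\gamma}\;\J{x}{z}\,\check a(z,u)\,\J{z}{y},\qquad
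 \check a(z,u):=(2\pi h)^{-d}\int e^{-\frac ihp\cdot u}a(z,p)\,dp .
\end{equation}
We call $a$ a \emph{Weyl symbol} of any family that differs from $\Op_\chi(a)$ by
a smoothing one.
\end{definition}

\begin{remark}
In \cite[Def.~3.2]{AMOPS25}, the quantization is defined by pairing $a$ with a
Wigner function, that is, by integrating
$\chi\Delta^{-\gamma}\langle\Psi(x),\J{x}{z}\check a(z,u)\J{z}{y}\Phi(y)\rangle$
against $du\,d\mu_M(z)$ for test sections $\Psi,\Phi$. This gives the same
operator. Indeed, the geodesic flow for time $-\frac12$ maps $(z,u)$ to $(x,y-x)$
and preserves the Liouville measure, so
$du\,d\mu_M(z)=\Delta\,d\mu_M(x)d\mu_M(y)$ by \eqref{eq:vv}. The fiber metrics
assumed in \cite{AMOPS25} are not needed below.
\end{remark}

The next lemma shows that the star product is independent of all choices.

\begin{lemma}\label{lem:basic}
Let $a\in\cS_h^k(M;E,F)$.
\begin{itemize}
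\item[(i)] Modulo smoothing families, $\Op_\chi(a)$ does not depend on $\chi$. It
is smoothing if and only if $a$ is.
\item[(ii)] Let $\chi$ be properly supported. Then
$(a,\Phi)\mapsto\Op_\chi(a)\Phi$ is continuous from $\cS^k\times\Gamma(E)$ to
$\Gamma(F)$, uniformly in $h$. Composing $\Op_\chi(a)$ on either side with a
properly supported smoothing family gives a smoothing family.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The symbol $a$ is smoothing exactly when $\check a$ and its $z$-derivatives
are $\mathcal{O}(h^\infty)$ as Schwartz functions of $u$, locally uniformly in
$z$. Away from $u=0$, these bounds hold for every $a$, because integration by
parts in $p$ gives $u^\alpha\partial_u^\beta\partial_z^\nu\check
a=\mathcal{O}(h^{|\alpha|-|\beta|-d})$ for $|\alpha|>k+|\beta|+d$. Near $u=0$,
the kernel is $\check a$ times smooth invertible factors. Both claims follow.

(ii) Put $y=x+v$ and $p=\J{z}{x}q$, so that $p\cdot u=q\cdot v$, and let
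$\phi(x,v,q):=\chi\Delta^{-\gamma}\,\J{x}{z}a(z,p)\J{z}{y}\Phi(y)$. This is a
symbol in $q$ with compact support in $v$. With $\hat\phi$ its Fourier transform
in $v$, we have
$\Op_\chi(a)\Phi(x)=(2\pi)^{-d}\int\hat\phi(x,\xi,h\xi)\,d\xi$. The integrand and
its $x$-derivatives decay rapidly in $\xi$, uniformly in $h$, which proves
continuity. The transpose of $\Op_\chi(a)$ has a kernel of the same form.
Applying the operator, or its transpose, to one variable of a smoothing kernel
proves the last claim.
\end{proof}

Thus Weyl symbols are unique modulo smoothing symbols, and we may assume from now
on that $\chi$ is properly supported.

\subsection{Star product}

Given symbols $a$ and $b$, we attach to the triangle
\eqref{eq:vertices}--\eqref{eq:vectors} the scalar factors
\begin{equation}\label{eq:Lambda}
 \Lambda:=2^{-d}\left|\frac{\partial(w,\wt)}{\partial(u_1,u_2)}\right|
 \frac{\Delta(x,\zt)^{1-\gamma}\,\Delta(\zt,y)^{1-\gamma}}
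 {\Delta(x,y)^{1-\gamma}\,\Delta(z,\zt)},\qquad
 \mathbb{E}:=e^{\frac{2i}{h}p\cdot(w+u_1-u_2)},
\end{equation}
and, for $q_1,q_2\in T_z^*M$, the product
\begin{equation}\label{eq:P}
 P:=\J{z}{x}\;\J{x}{z_1}\,a(z_1,\J{z_1}{z}q_1)\,\J{z_1}{\zt}\;
 \J{\zt}{z_2}\,b(z_2,\J{z_2}{z}q_2)\,\J{z_2}{y}\;\J{y}{z}.
\end{equation}
Inserting $\J{z_i}{z}\,\J{z}{z_i}=1$ on both sides of each symbol gives
$P=\mathbb{H}^GA\,\mathbb{H}^FB\,\mathbb{H}^E$, where
\begin{gather*}
 A:=\J{z}{z_1}\,a(z_1,\J{z_1}{z}q_1)\,\J{z_1}{z},\qquad
 B:=\J{z}{z_2}\,b(z_2,\J{z_2}{z}q_2)\,\J{z_2}{z},\\
 \mathbb{H}^G:=\J{z}{x}\;\J{x}{z_1}\;\J{z_1}{z},\qquad
 \mathbb{H}^F:=\J{z}{z_1}\;\J{z_1}{\zt}\;\J{\zt}{z_2}\;\J{z_2}{z},\qquad
 \mathbb{H}^E:=\J{z}{z_2}\;\J{z_2}{y}\;\J{y}{z}.
\end{gather*}
The last three maps are the holonomies of $G$, $F$ and $E$, or equivalently of
their pull-backs to $T^*M$, around the loops $z\to z_1\to x\to z$,
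$z\to z_2\to\zt\to z_1\to z$ and $z\to y\to z_2\to z$.

\begin{theorem}[Star product, {\cite[Thm.~3.1]{AMOPS25}}]\label{thm:star}
Let $a\in h^{-l_1}\cS_h^{k_1}(M;F,G)$ and $b\in h^{-l_2}\cS_h^{k_2}(M;E,F)$, and
put $k=k_1+k_2$, $l=l_1+l_2$. The composition of any properly supported
representatives of their Weyl quantizations has a Weyl symbol
$a\star b\in h^{-l}\cS_h^k(M;E,G)$. With $q_i=p+p_i$ and any triangle cut-off
$\kappa$, it is given modulo $h^\infty\cS_h^{-\infty}$ by
\begin{subequations}
\begin{align}
 (a\star b)(z,p)&=(\pi h)^{-2d}\int\kappa\,\Lambda\,\mathbb{E}\,
 e^{\frac{2i}{h}(p_2\cdot u_1-p_1\cdot u_2)}P\;du_1du_2\,dp_1dp_2
 \label{eq:star1}\\
 &\sim e^{\frac{ih}{2}(\partial_{u_1}\cdot\partial_{p_2}
 -\partial_{u_2}\cdot\partial_{p_1})}
 \big(\Lambda\,\mathbb{E}\,\mathbb{H}^GA\,\mathbb{H}^FB\,\mathbb{H}^E\big)
 \Big|_{\substack{u_1=u_2=0\\p_1=p_2=0}}.\label{eq:star2}
\end{align}
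\end{subequations}
More precisely, if \eqref{eq:star2} is written as $\sum_jh^j(a\star b)_j$ by
collecting the explicit powers of $h$, then
\begin{equation}\label{eq:remainder}
 a\star b-\sum_{j<N}h^j(a\star b)_j\in h^{N-l}\cS_h^{k-N}(M;E,G)
 \qquad\text{for every }N\ge0 .
\end{equation}
\end{theorem}

\begin{remark}
The cut-off $\kappa$, left implicit in \cite{AMOPS25}, is needed because the
integrand is only defined for small $u$. By \eqref{eq:quadratic}, the $r$-th term
of the exponential series in \eqref{eq:star2} is a sum of expressions containing
$h^{r-m}$, $m$ factors of $p$, and $r$ momentum derivatives of the symbols, with
$m\le r/2$. Each coefficient $(a\star b)_j$ is therefore a finite sum, and
truncating the series at $r<2N$ gives the same accuracy as \eqref{eq:remainder}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
By bilinearity, we may take $l_1=l_2=0$. Every symbol of order $k_i$ is a limit
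in $\cS^{k_i+1}$ of symbols with compact support in the momentum. By
Lemmas~\ref{lem:flat} and \ref{lem:basic}(ii), both sides of the identities
\eqref{eq:key} and \eqref{eq:comp} below are continuous in $(a,b)$ for fixed $h$.
We therefore need to verify them only for such symbols, and then all integrals
converge absolutely.

\smallskip
\emph{Step 1: the integral is flat.}
Let $f(z,u,q):=\kappa\Lambda P$. The right-hand side of \eqref{eq:star1} is
\begin{equation}\label{eq:c}
 c_\kappa:=\cM_h[\mathbb{E}f]=(\pi h)^{-2d}\iint
 e^{\frac{2i}{h}(p\cdot w+q_2\cdot u_1-q_1\cdot u_2)}f\,du\,dq,
\end{equation}
where $p/h$ is treated as a constant in the amplitude $\mathbb{E}f$. Substitute
$u=u(z,s)$, $q_1=Q_2^{\mathrm T}\eta_1$ and $q_2=Q_1^{\mathrm T}\eta_2$. By
\eqref{eq:vertices} and \eqref{eq:Q},
\[
 p\cdot w+q_2\cdot u_1-q_1\cdot u_2=(\eta_2-p)\cdot s_1-(\eta_1-p)\cdot s_2 ,
\]
which is the phase in \eqref{eq:M}. Hence
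\begin{equation}\label{eq:key}
 \cM_h[\mathbb{E}f]=\cM_h[\tilde f],\qquad
 \tilde f(z,s,\eta):=|\det Q_1Q_2|\left|\frac{\partial u}{\partial s}\right|
 f\big(z,u,Q_2^{\mathrm T}\eta_1,Q_1^{\mathrm T}\eta_2\big).
\end{equation}
Symbol estimates are preserved by an invertible linear change of momentum that
depends smoothly on parameters in a compact set. So $\tilde f$ is an amplitude of
order $(k_1,k_2)$, with constants independent of $h$ and no dependence on $p$.
Lemma~\ref{lem:flat} gives
\begin{equation}\label{eq:ctilde}
 c_\kappa-\sum_{j<N}h^j\tilde c_j\in h^N\cS_h^{k-N},\qquad
 \tilde c_j:=\frac1{j!}L^j\tilde f\big|_0 .
\end{equation}
In particular, $c_\kappa\in\cS_h^k$. Since the $\tilde c_j$ do not depend on
$\kappa$, changing $\kappa$ changes $c_\kappa$ by a smoothing symbol.

\smallskip
\emph{Step 2: the integral is the symbol of the composition.}
Let $\mathcal{V}\subset M^3$ be an open neighborhood of the diagonal consisting
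of triangles $(x,\zt,y)$ with $\kappa=1$ and $\chi(x,y)=1$. Choose a properly
supported cut-off $\chi_0$ such that $(x,\zt),(\zt,y)\in\supp\chi_0$ implies
$(x,\zt,y)\in\mathcal{V}$.\footnote{Take a complete Riemannian distance on $M$
and the maximum distance on $M^3$, and put
$\varrho(m):=\min\{1,\dist((m,m,m),M^3\setminus\mathcal{V})\}$. Any cut-off
supported where $\dist(x,y)<\min\{\varrho(x),\varrho(y)\}$ will do.}
Then $\kappa_0:=\chi_0(x,\zt)\chi_0(\zt,y)$ is a triangle cut-off, and we claim
that
\begin{equation}\label{eq:comp}
 \Op_{\chi_0}(a)\Op_{\chi_0}(b)=\Op_\chi(c_{\kappa_0}).
\end{equation}
Let $\mathcal{A},\mathcal{B}$ be the kernels of the two factors. The kernel
$\int\mathcal{A}(x,\zt)\mathcal{B}(\zt,y)\,d\mu_M(\zt)$ of their product vanishes
unless $\chi(x,y)=1$. By Fourier inversion in \eqref{eq:kernel}, with $u=2w$, and
by \eqref{eq:vv}, it is the kernel of $\Op_\chi(c)$ for
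\[
 c(z,p)=2^d\iint e^{\frac{2i}{h}p\cdot w}\;
 \frac{\J{z}{x}\,\mathcal{A}(x,\zt)\,\mathcal{B}(\zt,y)\,\J{y}{z}}
 {\Delta(x,y)^{1-\gamma}\,\Delta(z,\zt)}\;dw\,d\wt .
\]
By \eqref{eq:vectors}, the pairs $(x,\zt)$ and $(\zt,y)$ have midpoint
coordinates $(z_1,2\,\J{z_1}{z}u_2)$ and $(z_2,-2\,\J{z_2}{z}u_1)$. Insert
\eqref{eq:kernel} for $\mathcal{A}$ and $\mathcal{B}$, write their momenta as
$\J{z_i}{z}q_i$, and pass from $(w,\wt)$ to $(u_1,u_2)$. The result is
\eqref{eq:c} with the cut-off $\kappa_0$, which proves \eqref{eq:comp}. By
Lemma~\ref{lem:basic}, any other properly supported representatives have the same
composition modulo a smoothing family. Together with Step~1, this proves
\eqref{eq:star1}.

\smallskip
\emph{Step 3: the coefficients.}
It remains to show that $\tilde c_j=(a\star b)_j$. Both are bidifferential
expressions in $a$ and $b$ with $h$-independent coefficients, so their values at
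$(z,p)$ depend only on finite jets of $a$ and $b$ at that point. Every such jet
is the jet of an $h$-independent symbol that is polynomial in the momentum. For
these symbols, Lemma~\ref{lem:flat} evaluates both sides of \eqref{eq:key}
exactly, as finite sums:
\[
 \sum_jh^j(a\star b)_j=\cM_h[\mathbb{E}f]=\cM_h[\tilde f]=\sum_jh^j\tilde c_j ,
 \qquad 0<h\le h_0 .
\]
The coefficients therefore agree, and \eqref{eq:ctilde} becomes
\eqref{eq:remainder}.
\end{proof}

\subsection{Asymptotic expansion to third order}

We now evaluate the first coefficients. Lower indices on a symbol denote
horizontal covariant derivatives, and upper indices denote derivatives in $p$.
The curvatures of the bundles are $E_{\alpha\beta}$, $F_{\alpha\beta}$,
$G_{\alpha\beta}$, with $[\nabla_\alpha,\nabla_\beta]\Phi=E_{\alpha\beta}\Phi$.
For $TM$ we write
$(R(X,Y)Z)^\mu=R^\mu{}_{\sigma\alpha\beta}Z^\sigma X^\alpha Y^\beta$ and
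$R_{\alpha\beta}=R^\mu{}_{\alpha\mu\beta}$. Put
\begin{align*}
 m_j(a,b):={}&\Big(\frac i2\Big)^j\sum_{n+r=j}\frac{(-1)^r}{n!\,r!}\,
 a_{\alpha_1\dots\alpha_n}^{\beta_1\dots\beta_r}\,
 b^{\alpha_1\dots\alpha_n}_{\beta_1\dots\beta_r},\\
 K_2(a,b):={}&\tfrac{3-4\gamma}{12}R_{\alpha\beta}a^\alpha b^\beta
 -\tfrac1{24}p_\mu R^\mu{}_{\alpha\beta\delta}
 (a^\beta b^{\alpha\delta}+a^{\alpha\delta}b^\beta)\\
 &-\tfrac18G_{\alpha\beta}a^\alpha b^\beta
 -\tfrac14a^\alpha F_{\alpha\beta}b^\beta
 -\tfrac18a^\alpha b^\beta E_{\alpha\beta},\\
 K_3(a,b):={}&\tfrac{i(3-4\gamma)}{48}R_{\alpha\beta;\delta}
 (a^\delta b^{\alpha\beta}-a^{\alpha\beta}b^\delta)
 +\tfrac i{48}p_\mu R^\mu{}_{\alpha\beta\delta;\nu}
 (a^{\alpha\delta\nu}b^\beta-a^\beta b^{\alpha\delta\nu})\\
 &+\tfrac i{48}G_{\alpha\beta;\delta}
 (a^{\beta\delta}b^\alpha-2a^\alpha b^{\beta\delta})
 -\tfrac i{16}(a^\alpha F_{\alpha\beta;\delta}b^{\beta\delta}
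 +a^{\beta\delta}F_{\alpha\beta;\delta}b^\alpha)\\
 &+\tfrac i{48}(a^\alpha b^{\beta\delta}-2a^{\beta\delta}b^\alpha)
 E_{\alpha\beta;\delta}
 -\tfrac i{16}R^\mu{}_{\alpha\beta\delta}
 (a_\mu^{\alpha\delta}b^\beta-a^\beta b_\mu^{\alpha\delta}).
\end{align*}

\begin{proposition}[Star product expansion, {\cite[Prop.~3.3]{AMOPS25}}]
\label{prop:third}
The coefficients in \eqref{eq:remainder} satisfy
\begin{gather*}
 (a\star b)_0=ab,\qquad (a\star b)_1=m_1(a,b),\qquad
 (a\star b)_2=m_2(a,b)+K_2(a,b),\\
 (a\star b)_3=m_3(a,b)+\tfrac i2\big[K_2(a_\nu,b^\nu)-K_2(a^\nu,b_\nu)\big]
 +K_3(a,b).
\end{gather*}
\end{proposition}

\begin{proof}
Formula \eqref{eq:star2} amounts to expanding
$\Lambda\,\mathbb{E}\,\mathbb{H}^GA\,\mathbb{H}^FB\,\mathbb{H}^E$ in powers of $u$
and replacing $u_1$ by $\frac{ih}2\partial_{q_2}$, acting on $b$, and $u_2$ by
$-\frac{ih}2\partial_{q_1}$, acting on $a$. If $u$ and $h$ are given weight one,
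then $(a\star b)_j$ comes from the terms of weight $j$. The velocity of a
geodesic is parallel, so Taylor's formula along $t\mapsto z+tv_1$ gives
$A\sim\sum_n\frac1{n!}v_1^{\alpha_1}\cdots v_1^{\alpha_n}
a_{\alpha_1\dots\alpha_n}(z,q_1)$, and likewise for $B$. All other expansions are
listed in Lemma~\ref{lem:taylor}.

Replacing $v_i$ by $u_i$ and the five remaining factors by $1$ gives the $m_j$.
These five factors have no terms of weight one. Their terms of weight two give
the five summands of $K_2$, in the order
$\Lambda,\mathbb{E},\mathbb{H}^G,\mathbb{H}^F,\mathbb{H}^E$. Multiplied by the
linear terms $u_1^\nu a_\nu b+u_2^\nu ab_\nu$ of $AB$, they give the bracket in
$(a\star b)_3$. Their terms of weight three give the first five summands of
$K_3$, in the same order. The last summand comes from the cubic terms of $v_1$
and $v_2$.
\end{proof}

\appendix
\section{Taylor expansion of the triangle}\label{app}

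The expansions below were obtained in \cite[Sec.~4]{DLS20} and
\cite[App.~A]{AMOPS25} from coincidence limits of bitensors; see also
\cite{Gav06} for the composition of exponential maps. We derive all of them from
the classical expansion of a connection in a radial frame, cf.\
\cite[Ch.~1]{BGV92}.

Tensors are evaluated at $z$, and $\mathcal{O}_n$ denotes terms vanishing to
order $n$ in the vectors involved. We abbreviate $\mathsf{R}:=R(u_1,u_2)$ and
$\mathsf{R}_i:=(\nabla_{u_i}R)(u_1,u_2)$, and similarly for $E,F,G$. We also put
$\rho_{ij}:=\Ric(u_i,u_j)$, $\rho_{ij;n}:=(\nabla_{u_n}\Ric)(u_i,u_j)$ and
$\lambda:=2\rho_{12}+\rho_{11;2}+\rho_{22;1}$.

\begin{lemma}\label{lem:taylor}
We have $w+u_1-u_2=-\frac16(\mathsf{R}u_1+\mathsf{R}u_2+\mathsf{R}_1u_1
+\mathsf{R}_2u_2)+\mathcal{O}_5$ and, modulo $\mathcal{O}_4$,
\begin{gather*}
 v_1=u_1+\tfrac12\mathsf{R}u_2,\qquad v_2=u_2-\tfrac12\mathsf{R}u_1,\qquad
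 \Lambda=1+\tfrac{3-4\gamma}{6}\lambda,\\
 \mathbb{H}^G=1+\tfrac12\mathsf{G}+\tfrac16(2\mathsf{G}_1-\mathsf{G}_2),\quad
 \mathbb{H}^F=1+\mathsf{F}+\tfrac12(\mathsf{F}_1+\mathsf{F}_2),\quad
 \mathbb{H}^E=1+\tfrac12\mathsf{E}+\tfrac16(2\mathsf{E}_2-\mathsf{E}_1).
\end{gather*}
\end{lemma}

\begin{proof}
Use normal coordinates $X$ at $z$, and trivialize each bundle by radial parallel
transport. Let $\omega$ be the connection form of a bundle with curvature $F$,
and let $\theta$ express tangent vectors in the radial frame of $TM$. For
$\mathcal{D}=X^\mu\partial_\mu$ we have $\omega(\mathcal{D})=0$ and
$\theta(\mathcal{D})=X$. The structure equations then give
$\mathcal{L}_{\mathcal{D}}\omega=\iota_{\mathcal{D}}F$ and
$\mathcal{L}_{\mathcal{D}}\theta=dX+\omega^{TM}X$. The Lie derivative
$\mathcal{L}_{\mathcal{D}}$ multiplies a one-form with coefficients homogeneous
of degree $n$ by $n+1$, so
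\begin{align}
 \omega_X(Y)&=\tfrac12F(X,Y)+\tfrac13(\nabla_XF)(X,Y)+\mathcal{O}_4,
 \label{eq:omega}\\
 \theta_X(Y)&=Y+\tfrac16R(X,Y)X+\tfrac1{12}(\nabla_XR)(X,Y)X+\mathcal{O}_5.
 \label{eq:theta}
\end{align}

\emph{The vectors.}
Let $X(t)$ be the geodesic through $z+v$ with velocity $\J{z+v}{z}u$, and put
$V:=\theta(\dot X)$. Then $X(0)=v$, $V(0)=u$ and $\dot V=-\omega^{TM}(\dot X)V$.
Thus $X=v+tu+\mathcal{O}_3$ and, modulo $\mathcal{O}_5$,
\begin{align*}
 \dot V&=-\tfrac12R(v,u)u-\tfrac13(\nabla_{v+tu}R)(v,u)u,\\
 \dot X&=V-\tfrac16R(v,u)(v+tu)-\tfrac1{12}(\nabla_{v+tu}R)(v,u)(v+tu).
\end{align*}
Integration yields
\begin{align*}
 \tfrac12\big(X(1)-X(-1)\big)&=u-\tfrac16R(v,u)v
 -\tfrac1{12}\big[(\nabla_vR)(v,u)v+(\nabla_uR)(v,u)u\big]+\mathcal{O}_5,\\
 \tfrac12\big(X(1)+X(-1)\big)&=v-\tfrac13R(v,u)u+\mathcal{O}_4 .
\end{align*}
The left-hand sides are $s_2,s_1$ for $(v,u)=(v_1,u_2)$, and $s_1,s_2$ for
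$(v,u)=(v_2,u_1)$. Hence $v_i=u_i+\mathcal{O}_3$ and, modulo $\mathcal{O}_5$,
\begin{equation}\label{eq:s}
 s_1=u_1+\tfrac16\mathsf{R}u_2+\tfrac1{12}(\mathsf{R}_1u_1+\mathsf{R}_2u_2),
 \qquad
 s_2=u_2-\tfrac16\mathsf{R}u_1-\tfrac1{12}(\mathsf{R}_1u_1+\mathsf{R}_2u_2).
\end{equation}
This gives $w=s_2-s_1$, and the formula for the half-sum gives $v_1$ and $v_2$.

\emph{The holonomies.}
By \eqref{eq:omega}, transport along the geodesic from $X_0$ to $X_1$ is
\[
 1-\int\omega+\mathcal{O}_4
 =1-\tfrac12F(X_0,X_1)-\tfrac16(\nabla_{X_0+X_1}F)(X_0,X_1)+\mathcal{O}_4 .
\]
Radial segments contribute the identity. Modulo $\mathcal{O}_3$, the remaining
segments are $u_1\to u_1-u_2$ for $\mathbb{H}^G$, $u_2\to u_1+u_2\to u_1$ for
$\mathbb{H}^F$, and $u_2-u_1\to u_2$ for $\mathbb{H}^E$. This gives the three
formulas.

\emph{The geometric factor.}
We work modulo $\mathcal{O}_4$. The factor
$2^{-d}|\partial(w,\wt)/\partial u|$ equals $|\partial s/\partial u|$, whose
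logarithm is the divergence of $s-u$. By \eqref{eq:s} and the Bianchi identity
$\nabla_\mu R^\mu{}_{\sigma\alpha\beta}=R_{\sigma\beta;\alpha}
-R_{\sigma\alpha;\beta}$,
\[
 \log|\partial s/\partial u|=\tfrac16(\rho_{11}+\rho_{22})
 +\tfrac1{12}(\rho_{11;1}+\rho_{22;2}+2\rho_{12;1}+2\rho_{12;2}
 -\rho_{11;2}-\rho_{22;1}).
\]
By \eqref{eq:vv} and \eqref{eq:theta},
\[
 \log\Delta(z,z+X)=-\log\det\theta_X
 =\tfrac16\Ric(X,X)+\tfrac1{12}(\nabla_X\Ric)(X,X).
\]
With $X=\wt=u_1+u_2+\mathcal{O}_3$, we obtain
$\log|\partial s/\partial u|-\log\Delta(z,\zt)=-\frac16\lambda$. The same
formula, based at $m-Y$ and re-expanded at the midpoint $m$, gives
$\log\Delta(m-Y,m+Y)=\frac23\Ric_m(Y,Y)$. Therefore
\[
 \log\frac{\Delta(x,\zt)\Delta(\zt,y)}{\Delta(x,y)}
 =\tfrac23\big[(\rho_{22}+\rho_{22;1})+(\rho_{11}+\rho_{11;2})
 -(\rho_{11}-2\rho_{12}+\rho_{22})\big]=\tfrac23\lambda ,
\]
and $\log\Lambda=\big(\frac23(1-\gamma)-\frac16\big)\lambda
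=\frac{3-4\gamma}6\lambda$.
\end{proof}

\end{document}
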